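# Solving extended impurity models with circuits of subpolynomial size: a renormalization scheme controlled by the impurity entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum embedding methods require the ground state of an impurity model with $N_c$ correlated sites. Natural-orbitalized variational eigensolving reaches $N_c=2$ with no accuracy guarantee, and the best rigorous methods cost $(N_c/\epsilon)^{O(N_c)}$ for an energy error $\epsilon$. We give a deterministic procedure that constructs both the orbital basis and the circuit, for any $N_c$ and any local interaction. For a metallic bath whose hybridization is smooth at the Fermi level, the classical cost and the gate count are
$$\exp\big[O\big((N_c+\sqrt{N_cL})\log(N_c+L)\big)\big],\qquad L\sim\log(N_c/\epsilon),$$
up to a factor that depends only on the bath. This grows more slowly than any power of $1/\epsilon$, and no spectral gap is assumed. With gate errors of probability $p$, the attainable energy error is $p^{1-o(1)}$. The proof combines a renormalization step, whose cost is controlled by the impurity entropy, with a nonperturbative bound on that entropy. For arbitrary baths we recover the known polynomial cost. For the two-site slave-boson model we also give an exact circuit with 24 CNOT gates.

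---

Many correlated materials are described by the Hubbard model
$$
H_{\rm Hub}=t\sum_{\langle i,j\rangle,\sigma}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}.\tag{1}
$$
Dynamical mean-field theory [1] and the rotationally invariant slave-boson (RISB) method [2] replace it by $N_c$ correlated sites coupled to a free bath. These methods become controlled as the cluster and the bath grow. One therefore needs an impurity solver whose cost remains moderate at large $N_c$ and high accuracy.

Besserve and Ayral [3] treated the $N_c=2$ RISB model with a simulated noisy quantum processor. They rotated the orbitals iteratively toward the natural orbitals and optimized a short circuit, the multireference excitation preserving (MREP) ansatz. Later studies used adaptive circuits [4,5], larger baths [6], or circuits compiled from tensor networks [7]. None of these schemes comes with a bound on the circuit size needed for a given accuracy.

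Rigorous bounds were developed separately. Let $m=4N_c$ and let $\epsilon$ be the energy error. Bravyi and Gosset [8] obtained a cost $\exp[O(m\log^3(m/\epsilon))]$. Arunachalam *et al.* [9] recently reduced it to $\exp[O(m\log(m/\epsilon))]$, and Jiang *et al.* [10] also reached polynomial time. Both works confine the ground state to a fixed set of configurations in a Krylov basis organized by energy shells. In Ref. [9] the first Krylov layer of every shell is unrestricted, so for a metallic bath the retained dimension is itself a power of $1/\epsilon$. The quantum algorithm of Jiang and Ju [11] is polylogarithmic in the state error but polynomial in the inverse gap or inverse temperature. Without a gap it is again polynomial in $1/\epsilon$.

In this work, we show that the power law can be removed. We start from the basis of Refs. [9,10] and eliminate one shell at a time, as in Wilson's numerical renormalization group [12], with a truncation rule whose error we can bound. The number of retained states is then governed by the impurity entropy and no longer grows exponentially with the number of shells. This is in line with the entanglement plateaus found numerically in Ref. [13]. We then bound that entropy for smooth metallic baths. To our knowledge, this gives the first subpolynomial guarantee, classical or quantum, for gapless impurity models.

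***Method.*** We consider
$$
H=H_{\rm loc}+\sum_k\xi_kf_k^\dagger f_k+\sum_{\alpha k}\big(\mathcal D_{\alpha k}c_\alpha^\dagger f_k+{\rm h.c.}\big),\tag{2}
$$
where $H_{\rm loc}$ is any even Hermitian operator on the $M=2N_c$ impurity spin-orbitals $c_\alpha$. We choose units with $|\xi_k|\le1$ and shift the energy so that the decoupled bath has zero ground energy. We write $E_0$ for the lowest energy of $H$ over all fillings. The bath enters only through the matrix measure
$$J_{\alpha\beta}(\omega)=\sum_k\mathcal D_{\alpha k}\mathcal D^*_{\beta k}\,\delta(\omega-\xi_k),$$
which may also be continuous.

We exchange particles and holes for $\xi_k<0$ and put the impurity first in the Jordan–Wigner order. This gives
$$
H=A+B+\sum_{a=1}^{m}\big[\Gamma_a\otimes b^\dagger(g_a)+{\rm h.c.}\big],\qquad m=2M.\tag{3}
$$
Here $A$ and $\Gamma_a$ act on the impurity space $S_0$, and $b^\dagger(g)$ creates a bath excitation in the orbital $g$. The bath Hamiltonian $B$ is the second quantization of a one-particle operator $0\le h\le1$. For $0<\epsilon\le1$ we set
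$$
L=\lceil\log_2(4m/\epsilon)\rceil,\qquad K=2m+8L,\qquad \nu=m(K+1),\qquad\omega_k=2^{-k}.\tag{4}
$$

The procedure has three stages.

(a) *Orbital rotation.* Shell $k=1,\dots,L$ is the spectral subspace of $h$ for $(\omega_k,2\omega_k]$. In each shell we run the block Lanczos algorithm, starting from the projections of the $g_a$. This produces levels $d=0,1,\dots$ of at most $m$ orbitals each, and we keep those with $d\le K$. Let $Y_k$ be the span of the projections of the $g_a$ on the band $[0,\omega_k]$. Of the lowest band we keep only $Y_L$. The kept orbitals are called *active*.

(b) *Sweep.* The *weight* of a shell configuration is the sum of the levels of its occupied orbitals. Let $\mathcal T_k$ be spanned by the configurations of shell $k$ with weight at most $K$. For $k=1,\dots,L$, we enlarge the impurity space to $S_{k-1}\otimes\mathcal T_k$ and then select a subspace $S_k$ of it. The subspace is built from the low-lying states obtained when all slower bath energies are set to zero, together with their responses to the slow bath up to order $K$ (Lemma 3). Finally we diagonalize $H$ on $S_L\otimes{\rm Fock}(Y_L)$.

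(c) *Circuit.* The inclusions $S_k\subset S_{k-1}\otimes\mathcal T_k$ are isometries. Applying them from $k=L$ down to $k=1$ prepares the state, as in Ref. [14]. There is no variational optimization.

We count classical cost in exact arithmetic operations, with cubic cost for diagonalization, as in Ref. [8]. The input consists of $H_{\rm loc}$ and the moments of $J$ up to order $2K+1$ in each shell and in the lowest band, for both signs of $\omega$. For a finite bath these moments are computed in polynomial time.

***Results.*** The cost is controlled by
$$
s(\beta)=\beta E_0+\ln\frac{{\rm Tr}\,e^{-\beta H}}{{\rm Tr}_{\rm bath}\,e^{-\beta B}},\qquad s_\epsilon=\max_{0\le\beta\le2^L\ln\nu}s(\beta).\tag{5}
$$
The quantity $s(\beta)$ is the usual impurity entropy, averaged over temperatures between $0$ and $1/\beta$. The procedure does not need to know its value.

**Theorem 1.** *For every model (2), the procedure returns a state of energy at most $E_0+\epsilon$, together with that energy. The retained spaces obey*
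$$
\ln\dim S_k\le s_\epsilon+O\big(\sqrt{mK}\,\ln K\big).\tag{6}
$$
*The classical cost, and the number of CNOT and one-qubit gates that prepare the state, are $\exp[O(s_\epsilon+\sqrt{mK}\ln K)]$. The circuit uses $O(mKL)$ qubits. All implied constants are universal.*

We call a bath *regular* in either of two cases:

- It is a smooth metal: near $\omega=0$, $J$ has a density $J_0+J_1\omega+O(\omega^2)$ with $J_0$ positive definite.
- It is insulating, in the sense that $\int{\rm tr}\,J(d\omega)/\omega^2<\infty$.

Away from the Fermi level, $J$ is arbitrary. It may have band edges, singularities and isolated levels.

**Theorem 2.** *(i) For every bath, $s(\beta)\le m(j+2)$, where $j=\max(0,\lceil\log_2\beta\rceil)$.*

*(ii) For a regular bath there is a constant $C_J$, independent of $\beta$ and of $H_{\rm loc}$, such that*
$$
s(\beta)\le 3M\ln\ln(\beta+3)+C_J.\tag{7}
$$

Part (ii) is related to the $g$-theorem [15–17], which concerns conformally invariant baths. Here the bath has a finite bandwidth and a general shape, and the bound holds for every interaction.

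Part (i) gives $s_\epsilon=O(mL)$, so Theorem 1 reproduces the cost $\exp[O(m\log(m/\epsilon))]$ of Ref. [9] for all baths. Part (ii) gives $s_\epsilon\le C_J+O(m\ln K)$, and hence our main result.

**Corollary.** *For a regular bath and any local interaction, the classical cost and the gate count are at most*
$$
e^{O(C_J)}\exp\Big[O\Big(\big(m+\sqrt{mL}\,\big)\ln(m+L)\Big)\Big].\tag{8}
$$
*For each fixed bath and each $N_c$, this is $\epsilon^{-o(1)}$ as $\epsilon\to0$.*

The cluster size thus no longer multiplies $\log(1/\epsilon)$ in the exponent. This matters directly for noisy hardware. If each gate fails with probability $p$, the choice $\epsilon=p$ gives an energy error $p^{1-o(1)}$ (Appendix D). The same estimate for a circuit of size $\epsilon^{-cm}$ gives only $p^{1/(1+cm)}$.

Embedding methods also need the one-particle density matrix. If $H$ has a gap $\gamma$ above its ground space, our state has weight at most $\epsilon/\gamma$ outside that space. Every density-matrix element is then within $2\sqrt{\epsilon/\gamma}$ of its value in a ground state.

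The bound (8) is asymptotic and says nothing useful about the eight-qubit model of Ref. [3]. Appendix E treats that model separately and prepares its ground state exactly with 24 CNOT gates. The approximate MREP ansatz uses 34 two-qubit gates.

***Conclusion.*** We have constructed an orbital basis and a circuit that reach a prescribed energy accuracy for impurity clusters of any size. For regular baths the cost is subpolynomial in $1/\epsilon$, including in the gapless metallic case.

The result has limits. We have not proved a subpolynomial cost for all baths. In particular, a van Hove singularity exactly at the Fermi level is covered only by the polynomial bound. The constants are not optimized, and we report no numerical tests. The circuit is found classically, so it gives no quantum advantage for the energy. Its natural use is as the input to a quantum computation of dynamics.

Theorem 1 reduces the general case to a physical question: can the impurity entropy grow in proportion to $\log\beta$? Any bound $s(\beta)=o(\log\beta)$ would give a subpolynomial cost.

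## Appendix A: Orbital basis

### 1. Formalism

Lemmas 1–3 hold for any Hamiltonian of the form (3), with an arbitrary finite-dimensional impurity space and arbitrary $A=A^\dagger$ and $\Gamma_a$. This form is preserved by three operations:

- restricting the impurity space to a subspace;
- restricting the bath to a set of orbitals whose span contains the $g_a$;
- absorbing a shell into the impurity, its fermion parity being included in the $\Gamma_a$.

All restrictions are variational. We take the bath finite until Appendix B 5. Orbitals of a shell that the Lanczos algorithm never reaches are decoupled, and we discard them. Each $g_a$ is purely of particle or of hole type, so stage (a) is an ordinary rotation of the $f_k$.

We will use one counting estimate. Suppose there are at most $\mu$ symbols of each weight $d\ge1$. The number of sets of symbols with total weight at most $K$ is bounded by
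$$
\min_{t>0}\;e^{tK}\prod_{d\ge1}(1+e^{-td})^\mu\le\min_{t>0}\;e^{tK+\mu/t}=e^{2\sqrt{\mu K}}.\tag{A1}
$$
In particular, $\dim\mathcal T_k\le d_{\rm s}\equiv2^me^{2\sqrt{mK}}$.

### 2. Occupation bound

The following bound is due to Arunachalam *et al.* [9]; see also Ref. [10]. We include a proof because we need it for renormalized impurities.

**Lemma 1.** *In any ground state, distinct orbitals $v_1,\dots,v_n$ of one shell, at levels $d_i\ge1$, are all occupied with probability at most $4^{-\sum_id_i}$.*

*Proof.* Let $\psi$ be the ground state and $E$ its energy. Let $\Pi_0$ project on level 0 of the shell, and let $h'$ be the compression of $h$ to the levels $d\ge1$. Set $\tilde b(v)=(-1)^Nb(v)$, where $N$ is the number of bath excitations. For $v$ in the levels $d\ge1$, this operator commutes with $H-B$, so
$$[\tilde b(v),H]=\tilde b(h'v)+\tilde b(\Pi_0hv).$$

Write $\Phi(v_1,\dots,v_n)=\tilde b(v_1)\cdots\tilde b(v_n)\psi$ and $v(t)=e^{-th'}v$. Then
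$$
\frac{d}{dt}\,e^{-t(H-E)}\Phi\big(v_1(t),\dots,v_n(t)\big)=e^{-t(H-E)}\sum_i\Phi\big(v_1(t),\dots,\Pi_0hv_i(t),\dots,v_n(t)\big).
$$
Define $I(v)=\int_0^\infty\|\Pi_0hv(t)\|\,dt$. We claim that $\|\Phi\|\le\prod_iI(v_i)$. Assume this for $n-1$ orbitals, and anticommute the $i$th operator to the left in each term. Since $H\ge E$, the right-hand side has norm at most $-\frac{d}{dt}\prod_iI(v_i(t))$. Integration over $t\in[0,\infty)$ proves the claim.

In shell $k$ we have $h=\frac32\omega_k+\frac12\omega_kT$, with $T$ block tridiagonal and $\|T\|\le1$. At least $d-1$ hops are needed to go from level $d$ to level 1. Hence
$$
I(v)\le\frac{\omega_k}2\int_0^\infty e^{-3\omega_kt/2}\sum_{j\ge d-1}\frac{(\omega_kt/2)^j}{j!}\,dt=\frac{3^{1-d}}2\le2^{-d}.
$$
The required probability is $\|\Phi\|^2$. ∎

### 3. Truncation errors

**Lemma 2.** *(i) Restricting shell $k$ to $\mathcal T_k$, or to its levels $d\le K$, raises the ground energy by at most $3\nu\omega_k2^{-4L}$.*

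*(ii) Restricting the band $[0,\omega_L]$ to $Y_L$ raises it by at most $m\omega_L$.*

*Proof.* (i) By Lemma 1, the weight exceeds $K$ with probability at most
$$2^{-K}\prod_{d\ge1}(1+2^{-d})^m\le2^{-K}e^m\le2^{-8L}.$$
Let $\Pi$ be either of the two projectors, so that $\|(1-\Pi)\psi\|\le2^{-4L}$. It commutes with every term of $H$ except the bath energy $B_k$ of the shell. Therefore
$$\langle\Pi\psi|(H-E)|\Pi\psi\rangle=-\langle\Pi\psi|B_k|(1-\Pi)\psi\rangle.$$
States in the range of $\Pi$ have at most $\nu$ excitations in the shell, so $\|B_k\Pi\|\le2\nu\omega_k$. Normalizing $\Pi\psi$ gives the bound.

(ii) Remove the bath energy of the band from $H$. This does not raise the ground energy. The resulting operator has a ground state in which the orbitals of the band orthogonal to $Y_L$ are empty. In that state the removed term is at most $m\omega_L$. ∎

## Appendix B: Renormalization sweep

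### 1. Decimation

This step uses a Brillouin–Wigner series. Because the slow bath is free, its exponentially many terms span only a small space. Bounding the Schmidt rank of an operator polynomial is also the central idea of the area law of Ref. [18].

**Lemma 3.** *Let $H$ have the form (3) on $S\otimes{\rm Fock}$, with $\|B\|\le\Omega$. Let $Y={\rm span}\{g_a\}$, and regard $F=H-B$ as an operator on $S\otimes{\rm Fock}(Y)$. Let $P$ project on its eigenvalues in $[F_{\min},F_{\min}+2\Omega]$. There is a subspace $S'\subset S$ with*
$$
\dim S'\le2^m(K+1)\,e^{2\sqrt{2mK}}\;{\rm rank}\,P\tag{B1}
$$
*such that restricting to $S'$ raises the ground energy by at most $\Omega4^{-K}$. It is computed in time polynomial in $\dim S$, $e^{\sqrt{mK}}$ and the number of bath orbitals.*

*Proof.* Let $\psi$ be a ground state with energy $E$. Since $0\le B\le\Omega$, we have $0\le E-F_{\min}\le\Omega$. Put
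$$B'=B-(E-F_{\min}),\qquad R=(1-P)(F-F_{\min})^{-1}.$$
Then $\|B'\|\le\Omega$ and $\|RB'\|\le\frac12$. The eigenvalue equation gives $\psi=P\psi-RB'\psi$. Iterating it,
$$
\psi=\phi+\eta,\qquad\phi=\sum_{j=0}^K(-RB')^jP\psi,\qquad\eta=(-RB')^{K+1}\psi.
$$
We have $\|\eta\|\le2^{-K-1}$ and $\|(F-F_{\min})\eta\|\le\Omega2^{-K}$. Since $(H-E)\psi=0$,
$$
\langle\phi|(H-E)|\phi\rangle=\langle\eta|(F-F_{\min}+B')|\eta\rangle\le\tfrac34\,\Omega\,4^{-K}.
$$
Also $\|\phi\|^2\ge\frac34$. It remains to find a small $S'$ with $\phi\in S'\otimes{\rm Fock}$.

Factor the Fock space as ${\rm Fock}(Y)\otimes{\rm Fock}(Y^\perp)$. Let $h_\perp$ be the compression of $h$ to $Y^\perp$, and $B_\perp$ its second quantization. For an orthonormal basis $y_a$ of $Y$, let $r_a$ be the component of $hy_a$ in $Y^\perp$. Then
$$
B'=B_Y\otimes1+1\otimes C+\sum_a\big[O_a\otimes b^\dagger(r_a)+{\rm h.c.}\big],\qquad C=B_\perp-(E-F_{\min}),
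$$
where $B_Y$ and $O_a$ act on ${\rm Fock}(Y)$. The operators $R$ and $P$ act trivially on ${\rm Fock}(Y^\perp)$. So the series for $\phi$ acts there through words of length at most $K$ in the letters $C$, $b(r_a)$ and $b^\dagger(r_a)$.

Give weight $d$ to the $2m$ symbols $b(h_\perp^{d-1}r_a)$ and $b^\dagger(h_\perp^{d-1}r_a)$. In each word, move every $C$ to the right using
$$[C,b^\dagger(v)]=b^\dagger(h_\perp v),\qquad[C,b(v)]=-b(h_\perp v),$$
and then normal-order. Each commutator uses up one $C$ and raises the weight by one. Contractions lower the weight, and repeated symbols give zero. Therefore
$$
\sum_{j=0}^K(-RB')^jP=\sum_{W,q}T_{Wq}P\otimes WC^q,\tag{B2}
$$
where $q\le K$ and $W$ is a normal-ordered product of distinct symbols with total weight at most $K$. By (A1) there are at most $(K+1)e^{2\sqrt{2mK}}$ terms.

Let $S'$ be spanned by the vectors $(1\otimes\langle n|)\,T_{Wq}\,u$. Here $u$ runs over a basis of the range of $P$, and $n$ over the configurations of $Y$. Then $\phi\in S'\otimes{\rm Fock}$, and (B1) holds.

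The reordering rules do not involve $E$, so neither do the matrices $T_{Wq}$. We obtain them by multiplying by $-RB'$ on the left $K$ times and reordering after each multiplication. Each letter turns one term into $O(K)$ terms, whose coefficients are signs or overlaps $\langle r_a,h_\perp^ir_{a'}\rangle$. This proves the cost bound. ∎

### 2. Counting low-lying levels

We now return to the original model. For $0\le j\le L$, let $\mathfrak a_j$ be spanned by $Y_j$ and the active orbitals of the shells $k\le j$. Let $H_j$ be the restriction of $H$ to $S_0\otimes{\rm Fock}(\mathfrak a_j)$. Let $F_j$ be $H_j$ with the bath energy of $Y_j$ removed, so that $H_j\le F_j+m\omega_j$.

**Lemma 4.** *$F_j$ has at most $2^m\nu^{3m}e^{s_\epsilon+2}$ eigenvalues not exceeding $E_0+2m\omega_j$.*

*Proof.* Let $B^c$ be the bath Hamiltonian compressed to the orthogonal complement of $\mathfrak a_j$. Averaging $H$ with its conjugate by the parity of that complement gives $H_j\otimes1+1\otimes B^c$. Convexity of $X\mapsto{\rm Tr}\,e^{X}$ then gives
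$$
{\rm Tr}\,e^{-\beta H_j}\;{\rm Tr}\,e^{-\beta B^c}\le{\rm Tr}\,e^{-\beta H}=e^{s(\beta)-\beta E_0}\,{\rm Tr}\,e^{-\beta B}.
$$
The compression removes at most $\nu$ orbitals from each shell $k\le j$, and at most $m$ from the band $[0,\omega_j]$. Cauchy interlacing in each of these blocks gives
$$
\frac{{\rm Tr}\,e^{-\beta B}}{{\rm Tr}\,e^{-\beta B^c}}\le2^m\prod_{k\le j}(1+e^{-\beta\omega_k})^\nu.
$$
Take $\beta=\ln\nu/\omega_j$. The product is then at most $\exp\big(\sum_{i\ge0}\nu^{1-2^i}\big)\le e^2$, so
$${\rm Tr}\,e^{-\beta(H_j-E_0)}\le2^me^{s_\epsilon+2}.$$
Hence $H_j$ has at most $2^m\nu^{3m}e^{s_\epsilon+2}$ eigenvalues not exceeding $E_0+3m\omega_j$. The min-max principle and $H_j\le F_j+m\omega_j$ finish the proof. ∎

### 3. Accuracy and dimension

At step $k$ we apply Lemma 3 with $S=S_{k-1}\otimes\mathcal T_k$ and set $S_k=S'$. The bath then consists of the active orbitals in $[0,\omega_k]$. Its norm is at most $\sum_{i=k+1}^L2\nu\omega_i+m\omega_L$, so we can take $\Omega=2\nu\omega_k$.

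*Accuracy.* Each restriction is applied to the model left by the previous ones, so the errors add. Lemma 2(i) is used twice per shell, Lemma 3 once per shell, and Lemma 2(ii) once. Since $\sum_k\omega_k\le1$, the total error is at most
$$
m\omega_L+7\nu2^{-4L}\le2m\omega_L\le\epsilon.\tag{B3}
$$
Here we used $L\ge4$ and $2m\le2^{L-1}$, which give $K+1\le3\cdot2^L$.

*Dimension.* We must bound ${\rm rank}\,P$ at step $k$. Let $r=\lceil\log_2(4K+4)\rceil$ and $j=k-r$.

If $j<0$, then ${\rm rank}\,P\le2^Md_{\rm s}^r2^m$, and $2^M=e^{s(0)}\le e^{s_\epsilon}$.

Suppose $j\ge0$. The operator $F$ of Lemma 3 is a restriction of $F_k$. Its lowest eigenvalue is at most the current ground energy, and so at most $E_0+2m\omega_L$ by (B3). Extend $F_j$ by the identity to the remaining orbitals of $\mathfrak a_k$. Then $F_k-F_j$ is the bath energy of the shells $j+1,\dots,k$, which is nonnegative. Every unit vector in the range of $P$ therefore satisfies
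$$
\langle F_j\rangle\le\langle F_k\rangle\le E_0+2m\omega_L+4\nu\omega_k\le E_0+2m\omega_j.
$$

The range of $P$ lies in the space
$$
S_0\otimes{\rm Fock}(\text{active orbitals of shells}\le j)\otimes\mathcal T_{j+1}\otimes\cdots\otimes\mathcal T_k\otimes{\rm Fock}(Y_k).
$$
The subspace $Y_j$ is contained in the span of $Y_k$ and the level-0 orbitals of the shells $j+1,\dots,k$. The occupations of these orbitals are unrestricted in the space above. That space is therefore invariant under $F_j$ and carries at most $2^md_{\rm s}^r$ copies of it. The min-max principle and Lemma 4 give
$$
{\rm rank}\,P\le2^{2m}\,d_{\rm s}^{\,r}\,\nu^{3m}e^{s_\epsilon+2}.\tag{B4}
$$

Equations (B1) and (B4), together with $m\le K$ and $r=O(\ln K)$, prove (6). Only the last $r$ shells are counted explicitly in (B4). All earlier shells enter through $s_\epsilon$ alone.

### 4. Classical cost and circuit

Let $\chi=\max_k\dim S_k$. The sweep has $L$ steps, each on matrices of size at most $\chi d_{\rm s}2^m$. Together with Lemma 3, this gives the classical cost.

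The circuit uses one qubit per active orbital and a register of $\lceil\log_2\chi\rceil$ qubits. The register holds $S_k$ at step $k$, and holds the impurity at the end. This makes $O(mKL)$ qubits in all.

Each isometry acts within the span of at most $\chi d_{\rm s}$ computational basis states and has at most $\chi$ columns. Givens elimination writes it as a product of $O(\chi^2d_{\rm s})$ two-level unitaries. A two-level unitary on $n$ qubits requires a number of CNOT and one-qubit gates polynomial in $n$ [19]. The initial vector in $S_L\otimes{\rm Fock}(Y_L)$ is prepared in the same way. This proves Theorem 1 for finite baths.

### 5. Continuous baths

For a continuous $J$, the energy $E_0$ is the bottom of the spectrum of (3). The ratio of traces in (5) is defined by Eq. (C1) below.

Restrict the bath to $Y_n$ and to the levels $d\le n$ of the first $n$ shells. These finite spaces increase with $n$, and their union is dense in the coupled part of the bath. Their ground energies therefore decrease to $E_0$. Their hybridizations converge weakly to $J$, so $s(\beta)$ converges for each $\beta$.

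For $n>K$ the active orbitals, and hence the output of the procedure, do not depend on $n$. The proof uses only finitely many values of $\beta$. Theorem 1 thus follows by letting $n\to\infty$. The same limit extends Theorem 2(i) to continuous baths.

## Appendix C: Impurity entropy

### 1. Formalism

For an $M\times M$ kernel $\Delta(\tau,\tau')$ on $(0,\beta)^2$, let
$$
Z[\Delta]={\rm Tr}_{\rm imp}\Big[e^{-\beta H_{\rm loc}}\,{\rm T}\exp\iint d\tau\,d\tau'\;c^\dagger(\tau)\Delta(\tau,\tau')c(\tau')\Big].\tag{C1}
$$
We write $\|\Delta\|$ for the double integral of the trace norm of $\Delta(\tau,\tau')$. The series (C1) converges absolutely whenever $\|\Delta\|<\infty$.

By Wick's theorem, the ratio of traces in (5) equals $Z[\Delta_J]$. This is the standard hybridization expansion [20]. The kernel $\Delta_J$ is antiperiodic in $t=\tau-\tau'$, with
$$
\Delta_J(t)=\int J(d\omega)\,\frac{e^{-\omega t}}{1+e^{-\beta\omega}},\qquad0<t<\beta.
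$$

We compare it with a *reference kernel* $\Delta_0$. This is the kernel of a bath, possibly time dependent, that starts and ends in a fixed Fermi sea. We require its full instantaneous Hamiltonian to satisfy $H(\tau)\ge E_0$.

**Lemma 5.** *Suppose $\Delta=\Delta_0+\mathcal R+\sum_iu_i(\tau)v_i(\tau')^\dagger$, with vector-valued $u_i$ and $v_i$. Write $\|u\|=\int|u(\tau)|\,d\tau$. Then*
$$
|Z[\Delta]|\le2^Me^{-\beta E_0}\,e^{\|\mathcal R\|}\prod_i\big(1+\|u_i\|\,\|v_i\|\big).
$$

*Proof.* Expand (C1) in $\Delta-\Delta_0$. By Wick's theorem, each coefficient is the trace over the impurity of a Fermi-sea expectation value. The operator in that expectation is the imaginary-time evolution under $H(\tau)$, interrupted by impurity fermion operators.

These operators have norm at most one, and the evolution factors have total norm at most $e^{-\beta E_0}$. Each coefficient is therefore bounded by $2^Me^{-\beta E_0}$. The insertions of $\mathcal R$ sum to at most $e^{\|\mathcal R\|}$. Each rank-one term appears at most once, because $\int c^\dagger(\tau)u_i(\tau)\,d\tau$ squares to zero under time ordering. ∎

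Consider one static bath level with energy $\omega$ and coupling vector $\mathcal D$. Its thermal and Fermi-sea kernels differ by $\pm\mathcal D\mathcal D^\dagger e^{-\omega(\tau-\tau')}/(1+e^{\beta|\omega|})$. The norm of this difference is at most
$$
|\mathcal D|^2\Big(\frac{1-e^{-\beta|\omega|}}{\omega}\Big)^2\le|\mathcal D|^2\min(\omega^{-2},\beta^2).\tag{C2}
$$

### 2. Arbitrary baths

Add to the impurity the space $Y_j$ and the level-0 orbitals of the shells $k\le j$. The enlarged impurity has at most $M+m(j+1)$ orbitals. Use the remaining static bath as the reference.

The remaining part of shell $k$ has $|\omega|\ge\omega_k$ and $\sum|\mathcal D|^2\le m\omega_k^2/4$. The remaining part of the band $[0,\omega_j]$ has $\sum|\mathcal D|^2\le m\omega_j^2/4$, and $\beta\omega_j\le1$. By (C2), each of these $j+1$ blocks contributes at most $m/4$ to $\|\mathcal R\|$.

By interlacing, the partition function of the remaining bath is at most ${\rm Tr}\,e^{-\beta B}$. Lemma 5 then gives
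$$s(\beta)\le[M+m(j+1)]\ln2+m(j+1)/4\le m(j+2).$$
This proves Theorem 2(i).

### 3. Regular baths: the reference kernel

Below, $C$ and $O(\cdot)$ depend only on $J$. By part (i) we may assume $\beta\ge4$.

We first write $J=VV^\dagger d\omega+J_{\rm r}$, with $J_{\rm r}\ge0$ and $\int{\rm tr}\,J_{\rm r}(d\omega)/\omega^2<\infty$. For an insulator we take $V=0$, and (C2) with Lemma 5 already proves (7). For a metal we take
$$
V(\omega)=\varphi(\omega)\big(J_0^{1/2}+\tfrac12\omega J_1J_0^{-1/2}\big),\qquad\varphi(\omega)=(1-\omega^2/w^2)_+^3.
$$
For $|\omega|\le w$ we have $J_{\rm r}=(1-\varphi^2)J+O(\omega^2)$, where the last term is bounded uniformly in $w$. Since $1-\varphi^2\ge\omega^2/w^2$ and $J_0>0$, a small enough $w<1$ makes $J_{\rm r}$ nonnegative. Also $J_{\rm r}=O(\omega^2)$ near zero. The function $V$ is $C^2$ with compact support, and $V'V^\dagger$ is Hermitian.

For a flat band, a conformal map turns the thermal circle into a line on which the bath is at zero temperature. Conformal transformations of the thermal circle also underlie the proof of the $g$-theorem in Ref. [16]. We use this map to choose the reference bath, and then estimate the mismatch caused by the shape of $J$.

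Set $\theta=\pi\tau/\beta$ and $\delta=\theta-\theta'$, with primes referring to $\tau'$, and define
$$
\sigma=\frac\beta\pi\sin\theta,\qquad p=\frac\pi\beta\cot\theta,\qquad\tilde t=\frac\beta\pi\sin\delta,\qquad z=\frac\pi\beta\cot\delta.
$$
The addition formulas give
$$
x\equiv\frac{\sigma'}{\sigma\tilde t}=z-p,\qquad y\equiv\frac{\sigma}{\sigma'\tilde t}=z+p',\qquad\int_{\tau'}^\tau\frac{d\tau''}{\sigma(\tau'')^2}=p'-p=\frac{\tilde t}{\sigma\sigma'},\tag{C3}
$$
and
$$
\tilde t^{\,2}=\sigma^2+\sigma'^2-2\sigma\sigma'\cos\delta,\qquad\frac1{\tilde t}-\frac{\cos\theta'}{\sigma}=\frac{\sigma'\cos\delta}{\sigma\tilde t}.\tag{C4}
$$

The reference bath has two parts. The first is the static bath $J_{\rm r}$. The second has $M$ channels of modes labelled by $\kappa\in\mathbb R$, with energy $\kappa/\sigma^2$ and coupling matrix $\sigma^{-1}V(\kappa/\sigma^2)$. Its Fermi sea is $\kappa<0$ at all times.

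At each time, the substitution $\omega=\kappa/\sigma^2$ shows that the total hybridization is exactly $J$. Hence $H(\tau)\ge E_0$. The divergence of $\sigma^{-2}$ at the endpoints is harmless. One can replace $\sigma$ by positive step functions, for which the coefficient bounds in Lemma 5 are immediate. The kernels are then uniformly bounded and converge pointwise, so these bounds pass to the limit.

By (C2), the static part contributes only a constant to $\|\mathcal R\|$. By (C3) and the substitution $v=\kappa\tilde t/(\sigma\sigma')$, the kernel of the second part is $G(x,y)/\tilde t$ for either sign of $\tau-\tau'$, where
$$
G(x,y)=\int_0^\infty e^{-v}\,V(vx)V(vy)^\dagger\,dv.
$$

We need three properties of $G$.

1. Its derivatives of order $n\le2$ are $O\big((1+|x|+|y|)^{-1-n}\big)$, because the integrand vanishes for $v>1/\max(|x|,|y|)$.
2. On the diagonal $\partial_xG=\partial_yG$, because $V'V^\dagger$ is Hermitian.
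3. The function $G_2=G-J_0-\frac12J_1(x+y)$ satisfies $G_2=O(x^2+y^2)$ and $\nabla G_2=O(\min(1,|x|+|y|))$.

### 4. Regular baths: the mismatch

We compare both the thermal kernel $\Delta_{VV^\dagger}$ and the reference kernel with $G(z,z)/\tilde t$.

*Thermal kernel.* Let $0<t\le\beta/2$. Write $VV^\dagger=J_0+J_1\omega+J_2(\omega)$, with $J_2=O(\omega^2)$ on the whole real line. The first two terms contribute exactly $(J_0+J_1z)/\tilde t$ to the thermal kernel. The last contributes $G_2(1/t,1/t)/t$ at zero temperature, with a thermal correction $O\big(\int_0^\infty\omega^2e^{-\beta\omega/2}d\omega\big)=O(\beta^{-3})$.

Both $z-1/t$ and $1/\tilde t-1/t$ are $O(t/\beta^2)$. Moreover $G_2$ is Lipschitz and vanishes at the origin. It follows that
$$
\Delta_{VV^\dagger}(t)-G(z,z)/\tilde t=O(\beta^{-2}).\tag{C5}
$$
The substitution $(t,\omega)\to(\beta-t,-\omega)$ and antiperiodicity extend (C5) to all $t$. This difference thus has norm $O(1)$.

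*Reference kernel.* It remains to study $Q=[G(x,y)-G(z,z)]/\tilde t$. Define $e(\tau)=1/\sigma$ for $\sigma\ge1$ and $e(\tau)=0$ otherwise, and let
$$
\Lambda(\tau')=\cos\theta'\Big[G(0,p')-J_0-\tfrac12J_1p'\,\mathbf 1_{\sigma'\ge1}\Big]=O\big((1+\sigma')^{-2}\big).
$$
We claim that
$$
Q=e(\tau)\Big[\tfrac12J_1e(\tau')+\Lambda(\tau')\Big]+\bar\Lambda(\tau)e(\tau')+\mathcal R,\qquad\|\mathcal R\|=O(1),\tag{C6}
$$
for some $\bar\Lambda(\tau)=O((1+\sigma)^{-2})$.

In the estimates below, $\sigma$ is comparable to $\min(\tau,\beta-\tau)$, and $|\tilde t|$ to the distance between $\tau$ and $\tau'$ on the circle. We treat $\sigma\ge\sigma'$ in three regions. The half $\sigma'\ge\sigma$ is identical with the two times exchanged, and produces $\bar\Lambda$.

**Corner, $\sigma<2$.** This region has area $O(1)$. By property 1, $Q$ is bounded, since $xy=\tilde t^{-2}$ and $|\tilde t|(1+|z|)\ge1$.

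**Near the diagonal, $\sigma\ge2$ and $|\tilde t|\le\sigma'$.** By (C4), $\sigma\le2\sigma'$ and $\cos\delta\ge\frac12$. So $x$, $y$ and $z$ have the same sign, and their moduli lie between $1/(2|\tilde t|)$ and $2/|\tilde t|$. Put $q=(x+y)/2$. Then $|x-y|\le4/\sigma$ and $q-z=\tilde t/(2\sigma\sigma')$.

Properties 1 and 2 give
$$G(x,y)-G(q,q)=O\big(\sigma^{-2}(1+1/|\tilde t|)^{-3}\big).$$
Property 3 gives
$$G(q,q)-G(z,z)=(q-z)\big[J_1+O\big((1+|\tilde t|)^{-1}\big)\big].$$
Hence
$$
Q=\tfrac12J_1e(\tau)e(\tau')+O\big(\sigma^{-2}(1+|\tilde t|)^{-1}\big).
$$

**Far from the diagonal, $\sigma\ge2$ and $|\tilde t|>\sigma'$.** By (C4), $|\tilde t|\ge\sigma/2$ and $|1/\tilde t-\cos\theta'/\sigma|\le2\sigma'/\sigma^2$. Also $|x|\le2/\sigma$ and $|y-p'|=|z|\le2/\sigma$.

If $\sigma'<1$, the Lipschitz bound on $G$ gives
$$G(x,y)-G(z,z)=G(0,p')-J_0+O(1/\sigma).$$
If $\sigma'\ge1$, then $|p'|\le1/\sigma'$, and property 3 with (C3) gives
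$$G(x,y)-G(z,z)=\frac{J_1\tilde t}{2\sigma\sigma'}+G_2(0,p')+O\Big(\frac1{\sigma\sigma'}\Big).$$
In both cases
$$
Q=\tfrac12J_1e(\tau)e(\tau')+e(\tau)\Lambda(\tau')+O\big(\sigma^{-2}(1+\sigma')^{-1}\big).
$$

In the last two regions, the error integrates to at most $C\int_1^\infty u^{-2}\ln(1+u)\,du=O(1)$. Outside the far region we have $\sigma\le\max(2,2\sigma')$, and there $e(\tau)\Lambda(\tau')$ integrates to at most $C\int_0^\infty(1+u)^{-2}\ln(2+u)\,du=O(1)$. This proves (C6).

Finally, $\int e\,d\tau=O(\ln\beta)$, while $\Lambda$ and $\bar\Lambda$ have bounded integrals. The first term of (C6) is therefore a sum of $M$ rank-one terms, each of size $O(\ln^2\beta)$. The second is a sum of $M$ rank-one terms, each of size $O(\ln\beta)$. Lemma 5 gives
$$Z[\Delta_J]\le C\,e^{-\beta E_0}(\ln\beta)^{3M}.$$
No estimate involved $H_{\rm loc}$. This proves Theorem 2(ii).

## Appendix D: Noise model

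Suppose that each of the $N_g$ gates is followed, with probability at most $p$, by an arbitrary error. This includes the depolarizing model of Ref. [3]. The output is a mixture of the ideal state and a faulty state, the latter with weight at most $N_gp$.

Only the impurity and the active orbitals are represented by qubits. The Hamiltonian restricted to them satisfies
$$\|H_{\rm act}\|\le\|H_{\rm loc}\|+2\sum_a\|g_a\|+2\nu.$$
The energy of the noisy state therefore obeys
$$
0\le E_{\rm noisy}-E_0\le\epsilon+2N_gp\,\|H_{\rm act}\|.
$$
For a fixed model with a regular bath, we set $\epsilon=p$ and use (8). This gives
$$
E_{\rm noisy}-E_0\le p\,\exp\Big[O\Big(\sqrt{\ln(1/p)}\;\ln\ln(1/p)\Big)\Big]=p^{1-o(1)},
$$
without error correction or error mitigation.

## Appendix E: Two-site results

The $N_c=2$ model of Ref. [3] is real, conserves $N_\uparrow$ and $N_\downarrow$, and has a mirror symmetry. Its lowest state with $N_\uparrow=N_\downarrow=2$ can thus be chosen real, with a definite mirror parity $(-1)^\eta$. We prepare it by applying the Schmidt-decomposition method of Ref. [21] in each symmetry sector.

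For each spin, order the symmetry-adapted orbitals as $(c_+,f_+,c_-,f_-)$. The spin-up occupations have the form $(a,a\oplus q,b,b\oplus q)$, where $q$ is the parity of the number of electrons in the odd orbitals. The spin-down occupations have the form $(c,c\oplus q',d,d\oplus q')$, with $q'=q\oplus\eta$.

The amplitudes therefore form two real $4\times4$ matrices $C^q_{ab,cd}$. Write $C^q=O_q\lambda^qO_q'^{\,T}$, with $O_q,O_q'\in SO(4)$ and $\lambda^q$ real and diagonal. The circuit has four steps.

1. Prepare the three-qubit state $\sum_{q,k}\lambda^q_{kk}|q\rangle|k\rangle$. Any three-qubit state needs at most 3 CNOT gates [22].
2. Copy $k$ to a second pair of qubits, with 2 CNOT gates.
3. Apply $O_q$ to the first pair and $O'_q$ to the second. A fixed gate containing one CNOT conjugates every element of $SO(4)$ to a product of two one-qubit gates [23]. A one-qubit gate selected by $q$ needs 2 CNOT gates [19]. Each pair thus needs $1+2+2+1=6$, for a total of 12.
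4. Copy $q$ to the three unused qubits and add $a,b,c,d$ to the four copies of $q$, with 7 CNOT gates. If $\eta=1$, flip the two spin-down copies.

This prepares the exact state on eight qubits with 24 CNOT gates, for every $U$ and every bath with these symmetries. We allow CNOT gates between any two qubits, and the angles come from a classical diagonalization.

For comparison, the description of the 58-angle MREP ansatz in Ref. [3] corresponds to 6 CNOT and 28 fSim gates. The recompiled low-depth circuit ansatz used there has 112 CNOT gates.
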